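\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\title{\bf Distinguishing Di-jet Resonances at the LHC\\ without Simulated Jet Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the LHC finds a di-jet resonance, jet substructure can tell whether it decays to $q\bar q$, $qg$ or $gg$. Existing methods compare the data with predicted quark and gluon jet distributions (templates) and inherit their errors. We derive the largest significance that any test based on the two jets can reach above a large QCD background, and we give two strategies that need no predicted template. The first uses the signs of one-jet and two-jet moments. For jets that fragment independently, and a quark-dominated background, it identifies all three decay modes with no calibration. It also separates $qg$ from every mixture of $q\bar q$ and $gg$, and for $qg$ it is optimal among calibration-free tests. The second extracts the templates from the side-bands by correlating the core of a jet with an outer ring. When these are uncorrelated at fixed flavor, as in coherent soft emission, it asymptotically attains the significance available with exact templates. We compute the leading correction to this property and give a weight that cancels it. For an illustrative 4 TeV benchmark, the optimal $qg$--$gg$ separation needs 3.25 times less luminosity than a perfectly calibrated mean jet energy profile. All results are analytic, and a detector study remains to be done.
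\end{abstract}

\section{Introduction}

A peak in the di-jet mass spectrum would give the mass of a new particle but would say little about its nature. One of the first tasks would be to find out which partons it decays to. Chivukula, Simmons and Vignaroli \cite{CSV} approached this with the color discriminant variable \cite{Atre} and with the mean jet energy profile (JEP) \cite{EKS}. They found that the JEP can separate $q\bar q$, $qg$ and $gg$ resonances, provided that the profiles of pure quark and gluon jets are known. They left the systematic uncertainty open.

Later studies used energy correlation functions \cite{CMSS}, boosted decision trees \cite{NRS}, and radiation patterns with neural networks \cite{Han}; see also Refs.~\cite{Ozturk,Ebert}. All rely on simulated or calculated distributions for each hypothesis. This input is hard to control. For jets between 0.5 and 2 TeV, ATLAS quotes an uncertainty of about 20\% on quark/gluon tagging scale factors, mostly from modeling \cite{ATLAS1}, and has recently reduced it in some regions \cite{ATLAS2}. Here we determine the best possible separation and develop two strategies that do without this input.

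The first strategy uses the fact that only a $qg$ resonance decays to two \emph{different} kinds of jet. This gives a negative correlation between the jets, whatever the templates are. Together with the sign of a mean, it yields a complete classification whose significance keeps growing with luminosity. By contrast, a template error caps the significance of a test tuned to fixed templates.

The second strategy measures the templates in the background itself. By color coherence, the core of a jet and the soft radiation around it are two separate measurements of one color charge, and each can calibrate the other. In the limit of a large background, the resulting test is at least as powerful as any classifier using the same jet features, even one trained on a perfect simulation.

Several ingredients are known. Weights like those of sec.~\ref{sec:reach} are called optimal observables \cite{AS}. Factorization has been used for anomaly detection \cite{MTW}. Jet topics \cite{topics,simplex} extract templates from data, assuming that each flavor is pure in some region of phase space, and Ref.~\cite{ASS} does so assuming Poisson multiplicities. We need neither assumption. The algebra of two conditionally independent tests on two populations is due to Hui and Walter \cite{HW}; it is used in $b$-tagging \cite{D0} and in mixture proportion estimation \cite{HNK}. To our knowledge, the new results here are the calibration-free classification and its optimality, the closed-form identification reach, and the core--ring calibration with the cancellation of its leading bias.

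Sec.~\ref{sec:models} describes the signals and the background, and sec.~\ref{sec:reach} derives the identification reach. The two strategies occupy secs.~\ref{sec:corr} and \ref{sec:self}. Sec.~\ref{sec:concl} concludes.

\section{Benchmark models for di-jet resonances}\label{sec:models}

The benchmarks of Ref.~\cite{CSV} are a coloron ($q\bar q$), an excited quark ($qg$) and a color-octet scalar ($gg$). We use only their decay modes. The signal rate is left free, and the width need not be measurable.

\subsection{Signal and background}

Let $x$ collect the measured features of one jet, such as its JEP, its track multiplicity or a network output. We bin $x$ in finitely many cells. We take it to be even under charge conjugation, and write $qq$ for any pair of quarks or antiquarks. In a given bin of jet $p_T$ we assume the following.
\begin{itemize}
\item[(i)] Given their flavors, the two jets are independent. Their distributions $p_q(x)\neq p_g(x)$ are the same in signal and background.
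\item[(ii)] The mass window contains on average $S$ signal and $B$ background events. The side-bands contain $\tau B$ background events of the same composition, with $\tau$ known.
\end{itemize}
Assumption (i) is the usual factorization for narrow, well separated jets. The templates $p_q,p_g$ include hadronization and detector response. Assumption (ii) with $\tau=1$ is the side-band subtraction of Ref.~\cite{CSV}.

With the jets ordered at random, the signal distributions of $(x_1,x_2)$ are
\begin{equation}
s_{qq}=p_q\otimes p_q,\qquad
s_{qg}=\tfrac12(p_q\otimes p_g+p_g\otimes p_q),\qquad
s_{gg}=p_g\otimes p_g .
\end{equation}
The background distribution $b$ is a mixture of the three with unknown positive coefficients. We call its quark-jet fraction $\phi$, so a single background jet has distribution $\bar p=\phi p_q+(1-\phi)p_g$. Empty cells are dropped.

To obtain closed forms we will take
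\begin{equation}\label{eq:prod}
b=\bar p\otimes\bar p .
\end{equation}
This holds for equal momentum fractions in the single effective subprocess approximation \cite{CM}, where the $qq$, $qg$ and $gg$ cross sections are in the ratio $1:\frac94:(\frac94)^2$. The validity of our tests does not depend on eq.~(\ref{eq:prod}). Neither do the general bound (\ref{eq:bound}) and its attainment.

\subsection{Jet scores and benchmark values}

A \emph{score} $y(x)$ is any jet observable, shifted and scaled to have mean 0 and variance 1 in the background. This standardization uses only side-band data. We orient $y$ so that quark jets have the larger mean, as they do for the JEP $\psi(r)$. Then
\begin{equation}\label{eq:uv}
\langle y\rangle_q=u=(1-\phi)d,\qquad \langle y\rangle_g=-v=-\phi d,\qquad d=u+v>0 .
\end{equation}
The variance between flavors is $\phi(1-\phi)d^2=uv$. It cannot exceed the total variance, so
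\begin{equation}
P\equiv1-uv\ge0 .
\end{equation}
By the Cauchy--Schwarz inequality, $d$ is largest for
\begin{equation}\label{eq:ystar}
y_*=\frac{p_q-p_g}{d\,\bar p},\qquad d^2=\sum_x\frac{(p_q-p_g)^2}{\bar p}.
\end{equation}
For this score $p_q=\bar p\,(1+uy_*)$ and $p_g=\bar p\,(1-vy_*)$. It can be learned from any two samples with different quark fractions \cite{CWoLa}, since their difference is proportional to $p_q-p_g$.

For numerical illustration we use the 4 TeV resonance of Ref.~\cite{CSV}, with a selected cross section of 22 fb, $S/B=1/23$ and $\tau=1$. The significance of the bare excess,
\begin{equation}
Z=\frac{S}{\sqrt{B(1+1/\tau)}},
\end{equation}
is then 6.9 at 100 fb$^{-1}$. The error on the signal quark fraction computed in Ref.~\cite{CSV} corresponds to $1/(\sqrt2\,dZ)$ in our notation, and the quoted value 0.07 gives $d^2\approx2.1$. We adopt
\begin{equation}\label{eq:bench}
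d^2=2,\qquad \phi=\tfrac34,\qquad\text{so that}\qquad u^2=\tfrac18,\quad v^2=\tfrac98,\quad P=\tfrac58 .
\end{equation}
The value of $\phi$ is an illustrative choice for a background dominated by valence quarks.

\section{LHC Identification Reach}\label{sec:reach}

We work in the limit $B\to\infty$ with $Z$ and $\tau$ fixed, so that $S/B\to0$. A test rejects a rival $s'$ at $t$ standard deviations if its false rejection probability is at most the Gaussian tail $\Phi(-t)$, for every rate of the rival and every allowed background. We write $\zeta(s\to s')$ for the median significance of this rejection when the true signal is $s$. To identify $s$, both rivals must be rejected.

\subsection{The optimal significance}

For an event weight $w(x_1,x_2)$ define
\begin{equation}\label{eq:t}
t[w]=\frac{\sum_{\rm window}w-\tau^{-1}\sum_{\rm side}w}
{\left(\sum_{\rm window}w^2+\tau^{-2}\sum_{\rm side}w^2\right)^{1/2}} .
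\end{equation}
The numerator is a linear combination of independent Poisson counts. Its mean is $S\langle w\rangle_s$ and its variance is $B(1+1/\tau)\langle w^2\rangle_b+O(S)$. Hence $t[w]$ becomes a unit Gaussian with mean
\begin{equation}\label{eq:mean}
Z\,\langle w\rangle_s\big/\langle w^2\rangle_b^{1/2}.
\end{equation}
It is a valid test of $s'$ whenever $\langle w\rangle_{s'}\le0$.

The weight may be estimated from the same data. If $\hat w\to w$ in probability, the numerator changes by $\sum(\hat w-w)(N-N'/\tau)$, where $N$ and $N'$ are the window and side-band counts of a cell. Each $N-N'/\tau$ is of order $\sqrt B$, as is the denominator. Therefore
\begin{equation}\label{eq:plug}
t[\hat w]-t[w]\to0 .
\end{equation}

Define $(F,F')=\sum FF'/b$, with norm $\|F\|$. \emph{Every test based on the cell counts, even with exact templates, obeys}
\begin{equation}\label{eq:bound}
\zeta(s\to s')\le Z\min_{k\ge0}\|s-ks'\| ,
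\end{equation}
\emph{and equality holds for $t[w]$ with}
\begin{equation}\label{eq:wopt}
w=\frac{s-ks'}{b},\qquad k=\frac{(s,s')}{(s',s')} .
\end{equation}

To prove the bound, fix $k\ge0$ and set $D=S(s-ks')$. Consider the rival with $kS$ signal events and background $Bb+D/(1+\tau)$. This background is allowed for large $B$, because $D$ is a combination of the three channels and is only of order $\sqrt B$. The true expected counts $n$ exceed those of the rival by $e=\tau D/(1+\tau)$ in the window, and by $e=-\tau D/(1+\tau)$ in the side-bands. Summed over both regions, the Poisson log-likelihood ratio is
\begin{equation}
\sum\frac{e\,(N-n)}{n}+\frac{\delta^2}{2}+o(1),\qquad
\delta^2=\lim\sum\frac{e^2}{n}=Z^2\|s-ks'\|^2 .
\end{equation}
It is Gaussian with variance $\delta^2$. Its mean is $\delta^2/2$ under the truth and $-\delta^2/2$ under the rival. By the Neyman--Pearson lemma, a test of size $\Phi(-t)$ has power at most $\Phi(\delta-t)$, so $\zeta\le\delta$.

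For the weight (\ref{eq:wopt}) we have $k\ge0$, $\langle w\rangle_{s'}=0$ and $\langle w\rangle_s=\langle w^2\rangle_b=\|s-ks'\|^2$. Eq.~(\ref{eq:mean}) then gives equality.

\subsection{Comparison with the mean profile}

For the background (\ref{eq:prod}), the weights $1$, $(y_1+y_2)/\sqrt2$ and $y_1y_2$ are orthonormal. Their signal averages form the vectors
\begin{equation}\label{eq:vectors}
\begin{split}
m_{qq}&=\big(1,\ \sqrt2\,u,\ u^2\big),\\
m_{qg}&=\big(1,\ (u-v)/\sqrt2,\ -uv\big),\\
m_{gg}&=\big(1,\ -\sqrt2\,v,\ v^2\big).
\end{split}
\end{equation}
By eq.~(\ref{eq:mean}), the best combination of these weights gives $\zeta=Z\min_{k\ge0}|m-km'|$. For $y=y_*$ each $s/b$ is itself such a combination, so this equals the bound (\ref{eq:bound}). Three sums over events therefore suffice for the optimal test.

Direct multiplication gives
\begin{equation}
\begin{gathered}
|m_{qq}|=1+u^2,\qquad |m_{gg}|=1+v^2,\qquad |m_{qg}|^2=P^2+d^2/2,\\
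m_{qg}\cdot m_{qq}=P|m_{qq}|,\qquad m_{qg}\cdot m_{gg}=P|m_{gg}|,\qquad m_{qq}\cdot m_{gg}=P^2,
\end{gathered}
\end{equation}
and $(1+u^2)(1+v^2)=P^2+d^2$. It follows that
\begin{equation}\label{eq:oracle}
\begin{gathered}
\zeta(qg\to qq)=\zeta(qg\to gg)=\frac{Zd}{\sqrt2},\\
\frac{\zeta(qq\to qg)}{1+u^2}=\frac{\zeta(gg\to qg)}{1+v^2}=\frac{Zd}{\sqrt{d^2+2P^2}} .
\end{gathered}
\end{equation}
The $qq$--$gg$ separation is never the limiting one. With $\chi=P^2/(P^2+d^2)$, the squared sine of the angle between $m_{qq}$ and $m_{gg}$ is $1-\chi^2$. That between either of them and $m_{qg}$ is only $(1-\chi)/(1+\chi)$.

An analysis of the mean profile keeps only the first two components, $(1,\mu)$, of each vector. For $1+\mu\mu'\ge0$ its best significance is $Z|\mu-\mu'|/\sqrt{1+\mu'^2}$.\footnote{The term $\mu'^2$ reflects the uncertainty of the signal yield. It is negligible in Ref.~\cite{CSV}, where that uncertainty is taken to be $\sqrt S$, but a yield obtained by side-band subtraction has uncertainty $S/Z$. That paper also adds the errors of the two hypotheses in quadrature. We evaluate all methods in one convention, so our luminosities differ from those quoted there.} For $\phi\ge\frac12$ this gives
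\begin{equation}\label{eq:gain}
\zeta_{\rm mean}(qg\to gg)=\frac{Zd}{\sqrt{2(1+2v^2)}} .
\end{equation}
Adding the product $y_1y_2$ of the same measured scores thus divides the required luminosity by $1+2\phi^2d^2$. At the benchmark this factor is 3.25.

\subsection{The effect of template errors}\label{sec:cap}

Suppose real gluon jets follow $(1-\epsilon)p_g+\epsilon p_q$ instead of the assumed $p_g$. A real $gg$ resonance then has distribution
\begin{equation}
(1-\epsilon)^2s_{gg}+2\epsilon(1-\epsilon)s_{qg}+\epsilon^2s_{qq}.
\end{equation}
Take any weight tuned so that $\langle w\rangle_{gg}=0$, whether it is built from a JEP or from a trained classifier, and let $\zeta$ be its nominal $\zeta(qg\to gg)$. To first order in $\epsilon$, a $gg$ resonance produces a spurious significance $2\epsilon\zeta$. Treating $\epsilon$ as a Gaussian uncertainty replaces $\zeta$ by
\begin{equation}\label{eq:cap}
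\frac{\zeta}{\sqrt{1+4\epsilon^2\zeta^2}}<\frac1{2\epsilon}.
\end{equation}
For $\epsilon=0.1$ this stays below $5\sigma$ at any luminosity.

\section{Two-jet Correlations}\label{sec:corr}

We now treat $p_q$ and $p_g$, and hence $u$ and $v$, as unknown. Besides (i) and (ii) we use two qualitative facts. One is the orientation of the score, $d>0$. The other is that the background is quark dominated, $\phi\ge\frac12$, as expected at masses of several TeV. Together they give $0<u\le v$.

\subsection{Measurement Based on Signal Events}

For any constant $c$,
\begin{equation}\label{eq:sign}
\big\langle(y_1-c)(y_2-c)\big\rangle=
\begin{cases}
(u-c)^2 & qq,\\
-(u-c)(v+c) & qg,\\
(v+c)^2 & gg.
\end{cases}
\end{equation}
A negative value excludes $qq$, $gg$ and every mixture of the two. A $qg$ resonance gives a negative value for all $-v<c<u$. This range always contains the background mean $c=0$. Neither qualitative fact is needed here.

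The sign of $\langle y_1+y_2\rangle$ completes the classification. It is positive for $qq$, non-positive for $qg$ and negative for $gg$.

Single-jet distributions cannot distinguish $qg$ from an equal mixture of $qq$ and $gg$, as noted in Ref.~\cite{NRS}. Eq.~(\ref{eq:sign}) removes this degeneracy. For general decay fractions,
\begin{equation}
{\rm Cov}(y_1,y_2)=d^2\left(f_{qq}f_{gg}-\tfrac14f_{qg}^2\right),
\end{equation}
where the bracket is the Hardy--Weinberg disequilibrium of population genetics.

The exclusion also survives common violations of (i). Suppose the jets are independent only after fixing further variables $\xi$, such as pile-up, $p_T$, quark species or detector conditions. If their conditional means are $\nu_1(\xi)$ and $\nu_2(\xi)$, then
\begin{equation}
\big\langle(y_1-c)(y_2-c)\big\rangle
=\Big\langle\Big(\frac{\nu_1+\nu_2}{2}-c\Big)^2\Big\rangle-\frac14\big\langle(\nu_1-\nu_2)^2\big\rangle .
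\end{equation}
An effect that acts equally on both jets cannot imitate $qg$, however large it is. A difference in response between the jets lowers the average only at second order.

\subsection{Including QCD Background}

We insert the following weights in eq.~(\ref{eq:t}). Each has a non-positive average under the listed rivals for all $0<u\le v$, so each test is valid for all templates. By eq.~(\ref{eq:plug}), standardizing $y$ on the side-bands does not affect this.
\begin{equation}\label{eq:tests}
\begin{array}{c|c|c|c}
\text{true signal}&\text{weight}&\text{rivals rejected}&\zeta/Z\\ \hline
qq& y_1+y_2 & qg,\ gg & \sqrt2\,u\\
qg& -(y_1-c)(y_2-c) & qq,\ gg & (u-c)(v+c)/(1+c^2)\\
gg& y_1y_2 & qg & v^2\\
gg& -(y_1+y_2) & qq & \sqrt2\,v
\end{array}
\end{equation}
The last column follows from eqs.~(\ref{eq:prod}) and (\ref{eq:mean}). A poor choice of $y$ or $c$ costs power but leaves the false rejection probability under control.

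To optimize $c$, write $u=\tan\alpha$, $v=\tan\beta$ and $c=\tan\gamma$. Then
\begin{equation}
\frac{(u-c)(v+c)}{1+c^2}=\frac{\cos(\alpha-\beta-2\gamma)-\cos(\alpha+\beta)}{2\cos\alpha\cos\beta}.
\end{equation}
The maximum lies at $c_*=\tan\frac{\alpha-\beta}{2}$ and equals $\lambda_-$, where
\begin{equation}
\lambda_\pm=\frac{1\pm\cos(\alpha+\beta)}{2\cos\alpha\cos\beta}=\frac{\sqrt{P^2+d^2}\pm P}{2}.
\end{equation}
The three resonances are therefore identified, with no calibration, at
\begin{equation}\label{eq:free}
\zeta_{qq}=\sqrt2\,uZ,\qquad \zeta_{qg}=\lambda_-Z,\qquad \zeta_{gg}=\min(v^2,\sqrt2\,v)\,Z .
\end{equation}

There is a corresponding upper limit. \emph{For the background (\ref{eq:prod}) and $y=y_*$, every test on the cell counts that is valid for all templates with $d>0$ and $\phi\ge\frac12$ obeys}
\begin{equation}\label{eq:freebound}
\zeta_{qq}\le\sqrt{2u^2+u^4}\,Z,\qquad \zeta_{qg}\le\lambda_-Z,\qquad
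\zeta_{gg}\le\frac{v(1+v^2)}{\sqrt{2+v^2}}\,Z .
\end{equation}

To see this, give the rival the templates $p_q'=\bar p(1+u'y_*)$ and $p_g'=\bar p(1-v'y_*)$, with $0<u'\le u$ and $u'<v'\le v$. These are mixtures of $p_q$ and $p_g$, so they are probability distributions. They reproduce the same background with $\phi'=v'/(u'+v')>\frac12$, and they span the same space as $p_q$ and $p_g$. The proof of eq.~(\ref{eq:bound}) therefore applies, with $m'$ given by eq.~(\ref{eq:vectors}) at $(u',v')$. We choose the rival in each case.
\begin{itemize}
\item For a true $qq$ signal, take the rival $qg$ with $u',v'\to0$. Then $m'\to(1,0,0)$, and the distance from $m_{qq}$ to this ray is $\sqrt{2u^2+u^4}$.
\item For a true $qg$ signal, take the rival $gg$ with $v'\to-c_*\in[0,v)$. The projection of $m_{qg}$ on $m'$ is $(1+uc_*)(1-vc_*)/(1+c_*^2)=\lambda_+$. Since $|m_{qg}|^2=\lambda_+^2+\lambda_-^2$, the distance is $\lambda_-$.
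\item For a true $gg$ signal, take the rival $qg$ with $u'\to0$ and $v'=v$. The distance is given by eq.~(\ref{eq:oracle}) with $P=1$ and $d=v$.
\end{itemize}
This proves eq.~(\ref{eq:freebound}). The $qg$ test is exactly optimal. At the benchmark the $qq$ and $gg$ tests are within 3\% and 12\% of their limits.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $q\bar q$ & $qg$ & $gg$\\ \hline
Mean profile, exact templates & 0.894 (65) & 0.555 (170) & 0.894 (65)\\
No calibration, eq.~(\ref{eq:free}) & 0.500 (209) & 0.461 (246) & 1.125 (41)\\
Limit with no calibration, eq.~(\ref{eq:freebound}) & 0.515 (197) & 0.461 (246) & 1.275 (32)\\
Optimal weight, eq.~(\ref{eq:oracle}) & 0.954 (57) & 1.000 (52) & 1.802 (16)\\ \hline
\end{tabular}
\caption{\small The ratio $\zeta/Z$ for rejecting both rivals of the true signal in each column, at the benchmark (\ref{eq:bench}). In parentheses is the luminosity in fb$^{-1}$ for a median $5\sigma$ identification, $52.3\,(Z/\zeta)^2$. All entries use the large-$B$ formulas. The last two rows are upper limits when $y=y_*$. The last row omits the calibration noise discussed in sec.~\ref{sec:attain}.}
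\label{tab}
\end{table}

Table~\ref{tab} collects the benchmark values. With no calibration at all, a $gg$ resonance is identified sooner than by a perfectly calibrated mean profile. For $qq$ and $qg$ the perfectly calibrated mean profile is faster. For $qg$, the hardest case, eqs.~(\ref{eq:gain}) and (\ref{eq:cap}) show that it loses this advantage once $\epsilon>0.056$.

\section{Self-calibrated Jet Profiles}\label{sec:self}

The limit (\ref{eq:freebound}) arises because assumption (i) cannot tell a pure sample of gluon jets from a slightly mixed one. The structure of QCD radiation provides a way to do so.

\subsection{Calibration Based on Side-band Events}

Decluster a jet of radius $R$ with the Cambridge/Aachen algorithm, following the harder branch. This gives a list of primary emissions with angles $\theta$ and momentum fractions $z$ \cite{Lund}. Choose $r_1<r_2<R$. Let $a$ be an observable of the core $\theta<r_1$, and $h$ an observable of the ring $r_2<\theta<R$. The numbers of emissions in the two regions are an example. Set $V=1$ if no emission outside the core has $z>z_c$, and $V=0$ otherwise. Let $\eta_i>0$ be the probability of $V=1$ for flavor $i$. We use the following property.
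\begin{itemize}
\item[(iii)] Among jets of one flavor with $V=1$, $a$ and $h$ are uncorrelated. Their means $a_i,h_i$ depend on the flavor: $\Delta_a=a_q-a_g$ and $\Delta_h=h_q-h_g$ are nonzero.
\end{itemize}
This holds for angular-ordered branching \cite{MW} in the soft limit $z_c\ll1$. There the evolution is a Markov process in decreasing angle, so the core depends on earlier emissions only through the flavor and momentum of the leading parton at $\theta=r_1$. For $V=1$ the earlier emissions are soft gluons, which change neither. The mean numbers of soft emissions are proportional to $C_q=C_F$ or $C_g=C_A$, so they differ between flavors. Sec.~\ref{sec:ng} treats corrections.

Now divide the side-band jets into two classes that share the same templates but have different, unknown quark fractions $1>\phi_1>\phi_2>0$. The more forward and the more central jet of each event are a standard choice \cite{ATLAS1}. In class $j$, measure the distribution $p_j(x)$ and the matrix
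\begin{equation}\label{eq:K}
K_j=\left\langle V\begin{pmatrix}1&h\\ a&ah\end{pmatrix}\right\rangle_j .
\end{equation}
\emph{The equation $\det(K_1-\kappa K_2)=0$ has two roots $\kappa_-<1<\kappa_+$, and the templates are}
\begin{equation}\label{eq:templates}
p_q=\frac{p_1-\kappa_-p_2}{1-\kappa_-},\qquad p_g=\frac{\kappa_+p_2-p_1}{\kappa_+-1}.
\end{equation}

Indeed, by (iii) each flavor contributes a matrix of rank one:
\begin{equation}
K_j=\begin{pmatrix}1&1\\ a_q&a_g\end{pmatrix}
\begin{pmatrix}\phi_j\eta_q&0\\ 0&(1-\phi_j)\eta_g\end{pmatrix}
\begin{pmatrix}1&h_q\\ 1&h_g\end{pmatrix}.
\end{equation}
Hence
\begin{equation}
\det(K_1-\kappa K_2)=\eta_q\eta_g\Delta_a\Delta_h\,(\phi_1-\kappa\phi_2)\big[(1-\phi_1)-\kappa(1-\phi_2)\big].
\end{equation}
The roots are $\kappa_+=\phi_1/\phi_2$ and $\kappa_-=(1-\phi_1)/(1-\phi_2)$. Gluon jets cancel in $p_1-\kappa_-p_2$ and quark jets cancel in $\kappa_+p_2-p_1$. Normalizing gives eq.~(\ref{eq:templates}).

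The veto serves only to find the two numbers $\kappa_\pm$. The templates refer to all jets and to any features $x$, including the JEP, so no signal event is discarded. Eq.~(\ref{eq:templates}) has the form used for jet topics \cite{topics}. There $\kappa_\pm$ are read from the extremes of $p_1/p_2$, which requires pure regions. Here they come from four averages per class.

\subsection{Application to the Resonance}\label{sec:attain}

The roots $\kappa_\pm$ are simple, so the templates are smooth functions of side-band averages. Their estimates have errors of order $B^{-1/2}$, as does the estimate of $b$. The weight $\hat w$ obtained by inserting them in eq.~(\ref{eq:wopt}) thus converges to the optimal weight. This is so whichever resonance is present, because only side-band events enter $\hat w$.

By eq.~(\ref{eq:plug}), $t[\hat w]$ and $t[w]$ have the same limiting distribution under the truth and under the rival. \emph{Under (i)--(iii), the self-calibrated test is therefore valid and attains the bound (\ref{eq:bound}), for every pair of hypotheses and every background composition.} Exact knowledge of the templates gives no further gain in this limit.

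At finite $B$ the inversion divides by $\phi_1-\phi_2$. Calibration noise then shifts $t$ by an amount of order $(S/B)/(\phi_1-\phi_2)$, with a coefficient that depends on $a$ and $h$. At the benchmark value $S/B=1/23$ this need not be small, and it must be propagated. The method is best suited to a weak signal on a large background. For example, $Z=7$ in the same mass window at 3000 fb$^{-1}$ corresponds to $S/B=0.008$.

\subsection{Correlations between the Core and the Ring}\label{sec:ng}

Suppose that (iii) is violated, with ${\rm Cov}_i(a,h)=\rho_i\Delta_a\Delta_h$. A combination of $V=1$ jets with quark fraction $f$ then has covariance
\begin{equation}
\big[f(1-f)+f\rho_q+(1-f)\rho_g\big]\Delta_a\Delta_h .
\end{equation}
The determinant vanishes at the zeros of this expression. To first order they are $f=-\rho_g$ and $f=1+\rho_q$. Undoing the veto, the gluon and quark templates acquire admixtures of size
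\begin{equation}
|\epsilon_g|=|\rho_g|\,\eta_g/\eta_q,\qquad |\epsilon_q|=|\rho_q|\,\eta_q/\eta_g .
\end{equation}
These enter as in sec.~\ref{sec:cap}, with no enhancement by $B/S$.

The leading soft effect missed by angular ordering is the non-global correlation of Dasgupta and Salam \cite{DS}. Let parton $i$ emit a gluon at the small angle $\vec\theta_1$, and then a much softer one at $\vec\theta_2$. The color charges obey $T_i^2=(T_i+T_1)^2=C_i$ and $T_1^2=C_A$. With $\theta_{12}=|\vec\theta_1-\vec\theta_2|$, the squared current for the second gluon is
\begin{equation}
\left(T_i\frac{\vec\theta_2}{\theta_2^2}+T_1\frac{\vec\theta_2-\vec\theta_1}{\theta_{12}^2}\right)^2
=\frac{C_i}{\theta_2^2}+C_A\frac{\vec\theta_1\cdot\vec\theta_2}{\theta_2^2\,\theta_{12}^2}.
\end{equation}
The first term is independent emission. Writing $d\omega=\frac{\alpha_S}{\pi}\frac{dz}{z}\frac{d^2\theta}{\pi\theta^2}$, the one-gluon density is $C_i\,d\omega$ and the connected two-gluon density is
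\begin{equation}\label{eq:conn}
C_iC_A\,\frac{\vec\theta_1\cdot\vec\theta_2}{\theta_{12}^2}\,d\omega_1\,d\omega_2 .
\end{equation}
This is symmetric, so it holds for both energy orderings.

Let $a$ and $h$ count emissions with $z_0<z<z_c$ in $r_0<\theta<r_1$ and in $r_2<\theta<R$. Take $r_2>2r_1$, so that the two gluons do not cluster with each other. For $\theta_1<\theta_2$, the azimuthal average of $\vec\theta_1\cdot\vec\theta_2/\theta_{12}^2$ is
\[
\frac{\theta_1^2}{\theta_2^2-\theta_1^2}=\sum_{n\ge1}\Big(\frac{\theta_1}{\theta_2}\Big)^{2n}.
\]
We integrate term by term, at fixed coupling and to leading order in $L=\ln(z_c/z_0)$. The factor $(\alpha_SL/\pi)^2$ cancels against the same factor in $\Delta_a\Delta_h$, leaving
\begin{equation}\label{eq:rho}
\rho_i=\frac{C_iC_A}{(C_A-C_F)^2}\;
\frac{\sum_{n\ge1}n^{-2}\,(r_1^{2n}-r_0^{2n})(r_2^{-2n}-R^{-2n})}{\ln(r_1^2/r_0^2)\,\ln(R^2/r_2^2)} .
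\end{equation}
The bias falls as $(r_1/r_2)^2$. For $(r_0,r_1,r_2,R)=(0.01,0.05,0.15,0.5)$ the sum is 0.100 and the product of logarithms is 7.75. This gives $\rho_q=0.019$ and $\rho_g=0.042$.

This term can be removed altogether. In eq.~(\ref{eq:K}), replace the number of pairs $ah$ by
\begin{equation}\label{eq:pair}
\sum_{k\in{\rm core}}\ \sum_{l\in{\rm ring}}\frac{\theta_{kl}^2}{\theta_k^2+\theta_l^2}.
\end{equation}
For independent emissions the summand has azimuthal average 1, so the rank-one structure is unchanged. In the connected term (\ref{eq:conn}) it cancels the denominator and leaves $\vec\theta_1\cdot\vec\theta_2/(\theta_1^2+\theta_2^2)$, whose azimuthal average is zero. With this weight $\rho_q=\rho_g=0$ at the order considered.

We have not computed the remaining violations of (iii). They come from subleading logarithms, higher orders in $\alpha_SL$, flavor changes with probability of order $\alpha_Sz_c\ln(R/r_1)$, the underlying event, hadronization and the detector. The tests of sec.~\ref{sec:corr} do not use (iii) and provide a cross-check.

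\section{Conclusions}\label{sec:concl}

We have found the largest significance with which the two jets can identify a di-jet resonance above a large QCD background, eqs.~(\ref{eq:bound}) and (\ref{eq:oracle}). Compared with the mean profile of Ref.~\cite{CSV}, the optimal weight divides the luminosity needed to establish $qg$ against $gg$ by $1+2\phi^2d^2$.

Predicted quark and gluon templates are not needed for this identification. The sign tests (\ref{eq:tests}) classify all three decay modes for unknown templates and escape the ceiling (\ref{eq:cap}). For $qg$, no calibration-free test on the same counts does better. If in addition the core and ring of a jet are uncorrelated at fixed flavor, the side-bands determine the templates and the full bound is reached asymptotically. The leading non-global violation of that property is a few percent, and the weight (\ref{eq:pair}) cancels it.

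These statements rest on factorization and on an accurate side-band subtraction. Errors in that subtraction are amplified by $B/S$, as in any such analysis, and we have not addressed them. The bounds cover the features of the two jets; event kinematics and color flow between the jets carry further information. The luminosities in Table~\ref{tab} illustrate the formulas, and turning them into experimental projections will require a detector study.

\begin{thebibliography}{99}
\bibitem{CSV} R.~S.~Chivukula, E.~H.~Simmons and N.~Vignaroli, Phys. Rev. D 91 (2015) 055019, arXiv:1412.3094.
\bibitem{Atre} A.~Atre, R.~S.~Chivukula, P.~Ittisamai and E.~H.~Simmons, arXiv:1306.4715.
\bibitem{EKS} S.~D.~Ellis, Z.~Kunszt and D.~E.~Soper, Phys. Rev. Lett. 69 (1992) 3615.
\bibitem{CMSS} R.~S.~Chivukula, K.~A.~Mohan, D.~Sengupta and E.~H.~Simmons, arXiv:1710.04661.
\bibitem{NRS} A.~K.~Nayak, S.~K.~Rai and T.~Samui, Eur. Phys. J. C 81 (2021) 130, arXiv:1912.03511.
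\bibitem{Han} T.~Han, I.~M.~Lewis, H.~Liu, Z.~Liu and X.~Wang, arXiv:2306.00079.
\bibitem{Ozturk} S.~Ozturk, Adv. High Energy Phys. 2014 (2014) 719216, arXiv:1410.8375.
\bibitem{Ebert} M.~A.~Ebert et al., arXiv:1605.06114.
\bibitem{ATLAS1} ATLAS Collaboration, Chin. Phys. C 48 (2024) 023001, arXiv:2308.00716.
\bibitem{ATLAS2} ATLAS Collaboration, arXiv:2512.03949.
\bibitem{AS} D.~Atwood and A.~Soni, Phys. Rev. D 45 (1992) 2405; M.~Diehl and O.~Nachtmann, Z. Phys. C 62 (1994) 397.
\bibitem{MTW} E.~M.~Metodiev, J.~Thaler and R.~Wynne, arXiv:2312.00119; N.~Sarda, M.Eng. thesis, MIT (2020).
\bibitem{topics} E.~M.~Metodiev and J.~Thaler, Phys. Rev. Lett. 120 (2018) 241602, arXiv:1802.00008; P.~T.~Komiske, E.~M.~Metodiev and J.~Thaler, arXiv:1809.01140.
\bibitem{simplex} G.~de~la~Fuente and J.~Thaler, arXiv:2607.24921.
\bibitem{ASS} E.~Alvarez, M.~Spannowsky and M.~Szewc, arXiv:2112.11352.
\bibitem{HW} S.~L.~Hui and S.~D.~Walter, Biometrics 36 (1980) 167.
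\bibitem{D0} D0 Collaboration, Nucl. Instrum. Meth. A 620 (2010) 490, arXiv:1002.4224.
\bibitem{HNK} Y.~Hirose, A.~Narahara and T.~Kanamori, arXiv:2604.07191; T.~Kanamori, Y.~Hirose and S.~Yamamoto, arXiv:2606.07914.
\bibitem{CM} B.~L.~Combridge and C.~J.~Maxwell, Nucl. Phys. B 239 (1984) 429.
\bibitem{CWoLa} E.~M.~Metodiev, B.~Nachman and J.~Thaler, arXiv:1708.02949.
\bibitem{Lund} F.~A.~Dreyer, G.~P.~Salam and G.~Soyez, arXiv:1807.04758.
\bibitem{MW} G.~Marchesini and B.~R.~Webber, Nucl. Phys. B 238 (1984) 1.
\bibitem{DS} M.~Dasgupta and G.~P.~Salam, Phys. Lett. B 512 (2001) 323, hep-ph/0104277; JHEP 03 (2002) 017, hep-ph/0203009.
\end{thebibliography}

\end{document}
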